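\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\title[Translations and Affine $n$-Space]{Translations and a Short Proof of Kraft's Characterization of Affine $n$-Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\name}[1]{\textsc{#1\/}}
\newcommand{\kk}{{\Bbbk}}
\newcommand{\kplus}{{\kk^{+}}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\An}{{\mathbb A}^{n}}
\newcommand{\OOO}{\mathcal O}
\newcommand{\UU}{\mathcal U}
\newcommand{\tr}{\mathbf t}
\newcommand{\g}{\mathbf g}
\newcommand{\simto}{\xrightarrow{\sim}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\id}{id}
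\newcommand{\Autalg}{\Aut^{\mathrm{alg}}}
\newcommand{\SAutalg}{\SAut^{\mathrm{alg}}}

\begin{document}

\begin{abstract}
By a theorem of Kraft, $\An$ is the only connected affine variety whose automorphism group is isomorphic to $\Aut(\An)$ as an ind-group. We give a short and elementary proof. Of the group $\Aut(\An)$ it uses only that the translations form their own centralizer, and it makes no distinction between irreducible and reducible varieties.

The same argument proves the stronger form of the theorem, which concerns the subgroup generated by the unipotent elements.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and main results}

Throughout this note $\kk$ is an algebraically closed field of characteristic zero, and $n\geq 1$. Varieties are reduced, but they may be reducible. We view the automorphism group of an affine variety as an {\it ind-group}; the one property of this structure which we need is stated in section~\ref{notation.sec}. Our aim is a short proof of the following result.

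\begin{thm}[\name{Kraft} {\cite[Theorem~1.1]{Kr}}]\label{main.thm}
A connected affine variety $X$ which admits an isomorphism of ind-groups $\Aut(\An)\simto\Aut(X)$ is isomorphic to $\An$.
\end{thm}

An automorphism of $\An$ which commutes with all translations is itself a translation. It turns out that this property alone singles out affine space. Denote by $\kplus$ the additive group of $\kk$, and by $V$ the additive group of $\kk^{n}$.

\begin{thm}\label{action.thm}
Let $\rho$ be a faithful action of $V$ on a connected affine variety $X$. Assume that every $\kplus$-action on $X$ which commutes with $\rho$ has its image in $\rho(V)\subseteq\Aut(X)$. Then every orbit map $V\to X$ is an isomorphism.
\end{thm}

The idea is as follows. An element of $V$ is determined by its effect on a suitable finite set of points of $X$. If the action is not transitive, then an invariant function vanishing at these points produces an automorphism which commutes with $V$, fixes the points, and is not the identity.

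In \cite{Kr}, Theorem~\ref{main.thm} is derived from a stronger statement about the subgroup $\UU(X)\subseteq\Aut(X)$ generated by the unipotent elements, that is, by the images of all $\kplus$-actions. That statement is a special case of our last result, see section~\ref{special.sec}. We write $\tr_{v}$ for the translation of $\An$ by $v\in V$, and $e_{1},\ldots,e_{n}$ for the standard basis of $V$.

\begin{thm}\label{general.thm}
Let $X$ be a connected affine variety. Let $G\subseteq\Aut(\An)$ be a subgroup containing the translations, and let $H\subseteq\Aut(X)$ be a subgroup containing $\UU(X)$. Assume that there is an isomorphism of abstract groups $\phi\colon G\simto H$ such that $s\mapsto\phi(\tr_{se_{i}})$ is a $\kplus$-action on $X$ for $i=1,\ldots,n$. Then $X\simeq\An$.
\end{thm}

Let us compare this with earlier work. \name{Kraft} bounds $\dim X$ by combining \name{Liendo}'s description of the root subgroups of $\Aut(\An)$ (\cite{Li}) with a finite generation result for localized rings of invariants and with the theory of multiplicity-free torus actions. He then applies a classification of the affine varieties of dimension $\leq n$ with a faithful action of the special affine group. Reducible varieties require an additional argument.

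For uncountable $\kk$, \name{Cantat-Regeta-Xie} \cite[Theorem~A]{CRX} show that an isomorphism of abstract groups suffices in Theorem~\ref{main.thm} (see \cite{KRS} for an earlier partial result). Their proof rests on a theorem about algebraic families of commuting automorphisms, and we do not reprove their result. A characterization of $\An$ by the derived length of solvable subgroups is given in \cite{CKRS}.

The idea of using the translations as a maximal commutative subgroup is taken from \cite{CRX}; it also appears, for birational maps, in \cite{RUS}. Closest to Theorem~\ref{action.thm} is the work of \name{Regeta-van Santen} \cite[Theorem~A and Proposition~4.1]{RS}, who describe the maximal commutative unipotent subgroups of $\Aut(X)$ for irreducible $X$ in terms of modifications of $\kplus$-actions. The irreducible case of Theorem~\ref{action.thm} follows readily from their methods: one first shows that all invariants are constant, because otherwise the modifications would form an infinite dimensional group, and then obtains a dense orbit from the existence of a generic geometric quotient. Both steps use irreducibility.

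Our contribution is to replace these two steps, together with any study of the irreducible components, by a single modification. It is made with an invariant which vanishes on the fixed point set and on finitely many orbits. As a result, the proof needs no quotients, tori, Lie algebras or dimension estimates. The tools themselves are known. Lemma~\ref{invariant.lem} is classical, modifications are central in \cite[section~5]{Kr}, and modifications fixing a prescribed subset are used in \cite[section~2]{AFKKZ} to prove infinite transitivity.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notation and preliminary results}\label{notation.sec}

Let $X$ be an affine variety with coordinate ring $\OOO(X)$. By an {\it action\/} of an algebraic group $K$ on $X$ we always mean a homomorphism $\rho\colon K\to\Aut(X)$, $g\mapsto\rho_{g}$, such that $(g,x)\mapsto\rho_{g}(x)$ is a morphism $K\times X\to X$. It is {\it faithful\/} if $\rho$ is injective. The stabilizers $K_{x}\subseteq K$ and the fixed point set $X^{K}\subseteq X$ are closed.

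The ind-structure of $\Aut(X)$ enters only through its universal property: {\it the actions of $K$ on $X$ are exactly the homomorphisms of ind-groups $K\to\Aut(X)$} (see \cite[Theorem~5.1.1]{FK} and \cite[section~2.2]{CRX}). Besides this we use two textbook facts.
\begin{enumerate}
\item[(F1)] Every orbit of an algebraic group is open in its closure (\cite[8.3]{Hu}).
\item[(F2)] In characteristic zero, a bijective morphism of irreducible varieties is birational (\cite[4.6]{Hu}).
\end{enumerate}

The next lemma is well known for all unipotent groups, its second part being the theorem of \name{Kostant-Rosenlicht} (\cite[Theorem~2]{Ro}). For the group $V$ the proof takes a few lines, and we include it.

\begin{lem}\label{invariant.lem}
Let $\rho$ be an action of $V$ on an affine variety $X$.
\begin{enumerate}
\item For every closed $V$-stable subset $Z\subsetneq X$ there is a nonzero invariant $f\in\OOO(X)^{V}$ which vanishes on $Z$.
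\item All orbits are closed.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take a nonzero $h\in\OOO(X)$ vanishing on $Z$, and expand
$$
h(\rho_{v}(x))=\sum_{\beta\in\NN^{n}}h_{\beta}(x)\,v^{\beta},\qquad h_{\beta}\in\OOO(X),
$$
as a polynomial in the coordinates of $v$. Then $h_{0}=h\neq0$, and all $h_{\beta}$ vanish on $Z$ because $Z$ is stable. Choose $\alpha$ of maximal total degree with $h_{\alpha}\neq0$. For $w\in V$ we have
$$
\sum_{\beta}h_{\beta}(\rho_{w}(x))\,v^{\beta}=h(\rho_{v+w}(x))=\sum_{\beta}h_{\beta}(x)\,(v+w)^{\beta}.
$$
Comparing the coefficients of $v^{\alpha}$ gives $h_{\alpha}(\rho_{w}(x))=h_{\alpha}(x)$. So we can take $f:=h_{\alpha}$.
\par\smallskip
(2) Let $O$ be an orbit. By (F1) we can apply (1) to $\overline{O}\setminus O\subsetneq\overline{O}$, and we get a nonzero invariant on $\overline{O}$ which vanishes on $\overline{O}\setminus O$. It is constant on $O$, hence on $\overline{O}$, and so it has no zeros. Thus $O=\overline{O}$.
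\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Modifications and translations}\label{proof.sec}

Let $\rho$ be an action of $V$ on an affine variety $X$.

\begin{defn}
For $v\in V$ and $f\in\OOO(X)^{V}$, the {\it modification\/} of $v$ by $f$ is given by
$$
\lambda_{s}(x):=\rho_{sf(x)v}(x)\qquad(s\in\kk,\ x\in X).
$$
\end{defn}

This formula defines a morphism $\kk\times X\to X$ with $\lambda_{0}=\id$. Since $f$ is invariant, we have
$$
\lambda_{s}(\rho_{w}(x))=\rho_{sf(x)v+w}(x)=\rho_{w}(\lambda_{s}(x))\quad\text{for all }w\in V,
$$
and for $w=tf(x)v$ the first equality reads $\lambda_{s}(\lambda_{t}(x))=\lambda_{s+t}(x)$. Hence {\it $\lambda$ is a $\kplus$-action which commutes with $\rho$}.

\begin{proof}[Proof of Theorem~\ref{action.thm}]
The stabilizers $V_{x}$ are closed in $V$, and their intersection is $\{0\}$ because $\rho$ is faithful. As $V$ is a noetherian space, there are finitely many points $x_{1},\ldots,x_{m}\in X$ such that
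\[\tag{$*$}
V_{x_{1}}\cap\cdots\cap V_{x_{m}}=\{0\}.
\]
Denote by $O_{i}$ the orbit of $x_{i}$, and put
$$
Z:=X^{V}\cup O_{1}\cup\cdots\cup O_{m}.
$$
This set is $V$-stable, and it is closed by Lemma~\ref{invariant.lem}(2).
\par\smallskip
(a) We claim that $Z=X$. If not, Lemma~\ref{invariant.lem}(1) gives an invariant $f$ which vanishes on $Z$ and, after scaling, takes the value $1$ at some point $y$. Since $y\notin X^{V}$, there is a $v\in V$ with $\rho_{v}(y)\neq y$. Let $\lambda$ be the modification of $v$ by $f$. By assumption, $\lambda_{1}=\rho_{w}$ for some $w\in V$. Now $\lambda_{1}$ fixes every $x_{i}$ because $f(x_{i})=0$, and so $w=0$ by $(*)$. This contradicts $\lambda_{1}(y)=\rho_{v}(y)\neq y$.
\par\smallskip
(b) By (a), $X$ is the disjoint union of the closed set $X^{V}$ and of finitely many closed orbits. At least one such orbit occurs, since the action is nontrivial. As $X$ is connected, it is equal to this orbit. The group $V$ being commutative, all points then have the same stabilizer, which is trivial by $(*)$. Thus every orbit map $\mu\colon V\to X$ is bijective. In particular, $X$ is irreducible, and by (F2) the map $\mu^{-1}$ is a morphism on a nonempty open subset of $X$. Being equivariant, $\mu^{-1}$ is a morphism on all $V$-translates of this subset, and these cover $X$.
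\end{proof}

\begin{proof}[Proof of Theorem~\ref{main.thm}]
Let $\phi\colon\Aut(\An)\simto\Aut(X)$ be an isomorphism of ind-groups. By the universal property, $\rho_{v}:=\phi(\tr_{v})$ defines a faithful action of $V$ on $X$. If $\g\in\Aut(\An)$ commutes with all translations, then
\[\tag{$**$}
\g(v)=\g(\tr_{v}(0))=\tr_{v}(\g(0))=v+\g(0)\quad\text{for all }v,
\]
and so $\g$ is a translation. Therefore every automorphism of $X$ which commutes with $\rho$ belongs to $\rho(V)$, and Theorem~\ref{action.thm} gives $X\simeq\An$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The subgroup generated by unipotent elements}\label{special.sec}

The only automorphisms of $X$ which occur in the argument above come from $\kplus$-actions. This is why it applies to subgroups as well.

\begin{proof}[Proof of Theorem~\ref{general.thm}]
For $v=(v_{1},\ldots,v_{n})\in V$ put
$$
\rho_{v}:=\phi(\tr_{v})=\phi(\tr_{v_{1}e_{1}})\circ\cdots\circ\phi(\tr_{v_{n}e_{n}}).
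$$
The right hand side shows that $(v,x)\mapsto\rho_{v}(x)$ is a morphism, so $\rho$ is a faithful action of $V$. Let $\lambda$ be a $\kplus$-action on $X$ which commutes with $\rho$. Then $\lambda_{s}\in\UU(X)\subseteq H$ for all $s$, and $\phi^{-1}(\lambda_{s})$ commutes with the translations. By $(**)$ it is a translation, hence $\lambda_{s}\in\rho(V)$. Now apply Theorem~\ref{action.thm}.
\end{proof}

\begin{rem}
An {\it algebraic isomorphism\/} $\UU(\An)\simto\UU(X)$ in the sense of \cite[Definition~4.1]{Kr} restricts to a homomorphism of algebraic groups on every closed subgroup isomorphic to $\kplus$. It therefore satisfies the hypothesis of Theorem~\ref{general.thm}, and we recover \cite[Theorem~4.4]{Kr}. The hypothesis also holds for every isomorphism of ind-groups between closed subgroups $G\supseteq\UU(\An)$ and $H\supseteq\UU(X)$. This covers the groups $\SAutalg$ and $\Autalg$ of \cite[Corollary~4.6]{Kr}.
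\end{rem}

\begin{rem}
In the proofs of Theorems~\ref{action.thm} and~\ref{general.thm}, affineness serves only to find the function $h$ in Lemma~\ref{invariant.lem}, on $X$ or on an orbit closure. Such a function exists on any quasi-affine variety, so both theorems hold for connected quasi-affine $X$, with the same proofs.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
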